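# The Optimal Competitive Ratio of Truthful Online Auctions for Expiring Items

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller receives a fixed number of perishable units in each period. Unit-demand bidders arrive and depart over time, and their values and time windows are private. Hajiaghayi, Kleinberg, Mahdian and Parkes (2005) showed that, with one unit per period, the best deterministic truthful mechanism earns half of the offline optimal welfare. We determine the optimal guarantee for randomized mechanisms. It is exactly $1-1/e$, for every number of units per period, under both universal truthfulness and truthfulness in expectation. The guarantee is attained by a known vertex-weighted matching algorithm with critical-value payments. Our contribution is the matching impossibility result, which improves the bound of $4/5$ inherited from online scheduling. It holds even if arrival times are public and payments are computed after the market closes. More generally, a seller with $\sigma$ times the supply of the offline benchmark has optimal ratio $\sigma(1-e^{-1/\sigma})$, and no fixed amount of advance notice improves it.

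## 1. Introduction

Computing time, charging slots and network access cannot be stored. Their sellers must allocate today's capacity before seeing tomorrow's requests. A scheduler would serve urgent customers first and ask patient customers to wait. But waiting exposes a customer to future competition, so a patient customer may prefer to claim urgency.

The standard model of this conflict is the online auction for expiring, or re-usable, items (Lavi and Nisan 2005, Hajiaghayi et al. 2005, Parkes 2007). Each bidder wants one unit within a time window. She may misstate her value and may report a narrower window. For deterministic mechanisms and one unit per period, the optimal competitive ratio is $1/2$. This leaves open how much a truthful seller can gain by randomizing.

We show that the answer is $1-1/e$. This constant is familiar as the limit for algorithms that do not know the deadlines. A truthful mechanism does know them, however, and it has two ways to favor urgent bidders while keeping patient bidders honest. It can promise patient bidders later service, or it can offer them lower prices. An impossibility proof must rule out both.

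We handle prices through the choice of value distributions. In our instances, the value density of each deadline class is nonincreasing. A price reduction must then also be offered to many bidders of lower value, so it consumes capacity. We handle promises by repetition. A mechanism that beats $1-1/e$ on a batch of bidders must, at some moment, have committed more capacity to that batch than has yet been supplied. At that moment we release a far more valuable batch. The excess commitments accumulate until they cannot be honored.

Table 1 compares the resulting bounds with earlier ones.

**Table 1. Competitive ratios with one unit per period.**

| Mechanism class | Earlier impossibility bound | Optimal ratio |
|---|---|---|
| Deterministic truthful | $1/2$ | $1/2$ (Hajiaghayi et al. 2005) |
| Universally truthful | $4/5$ (Chin and Fung 2003) | $1-1/e$ (Theorem 1) |
| Truthful in expectation | $4/5$ (Chin and Fung 2003) | $1-1/e$ (Theorem 1) |

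## 2. Literature Review

The closest work is in online mechanism design. Lavi and Nisan (2005) show that deterministic truthful mechanisms have no constant guarantee when departures can be misreported freely. Hajiaghayi et al. (2005) exclude reports of early arrival and late departure. They characterize truthful allocation rules by monotonicity conditions and prove the tight deterministic ratio. Our Lemma 1 is an integrated form of the necessity of those conditions, and rests on the payment identity of Myerson (1981). Cole et al. (2008) study the further requirement that a winner learn her payment when she is served, which we do not impose.

Without incentives, the problem is packet scheduling with deadlines. The optimal deterministic ratio is $(\sqrt5-1)/2$ (Veselý et al. 2022). Randomized algorithms can achieve $1-1/e$ (Chin et al. 2006) and cannot exceed $4/5$ (Chin and Fung 2003). These algorithms give priority to early deadlines and are not designed to be truthful. We know of no earlier impossibility bound below $4/5$ for randomized truthful mechanisms in this model.

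The optimal allocation rule comes from online matching. It is the Perturbed Greedy algorithm of Aggarwal et al. (2011), which extends the Ranking algorithm of Karp et al. (1990). Our analysis of it follows Devanur et al. (2013) and Eden et al. (2021). Feldman et al. (2024) study truthful implementations of online matching when items arrive online. We claim no novelty for the rule, and include its analysis for completeness.

Our hard distribution uses an equalization idea from online search and robust pricing (El-Yaniv et al. 2001, Bergemann and Schlag 2008). The form we need appears in the minimax-regret bound of Fu and Hu (2026). There, a falling price survives to level $p$ with probability proportional to $1/(v-p)$, which makes a buyer of value $v$ indifferent among purchase prices. We use this law for departure times, for all values at once, with the prices serving as multipliers on capacity constraints.

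## 3. Expiring-Items Environment

**Market primitives.** Periods are indexed by $t=1,2,\dots$. In each period the seller has $k\ge1$ identical units, which expire if unused. An instance consists of finitely many bidders. Bidder $i$ has type $\theta_i=(a_i,d_i,v_i)$, with integer arrival and departure times $a_i\le d_i$ and value $v_i>0$. She obtains $v_i$ if she receives a unit during $[a_i,d_i]$, and her utility is quasilinear. She may report any $(a_i',d_i',v_i')$ with $a_i\le a_i'\le d_i'\le d_i$ and $v_i'>0$.

**Online mechanisms.** A mechanism gives each bidder at most one unit, within her reported window. Its allocations through period $t$ depend only on its random seed and on the reports with arrival time at most $t$. Payments may depend on the whole instance. For a report profile $\theta$, let $x_i(\theta)$ be the probability that $i$ is served and $p_i(\theta)$ her expected payment. We assume that these functions are measurable and that

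$$0\le p_i(\theta)\le v_i\,x_i(\theta). \tag{1}$$

That is, bidders are not subsidized and participation is voluntary.

**Incentive requirements.** A mechanism is *truthful in expectation* if

$$v_i x_i(\theta)-p_i(\theta)\ \ge\ v_i x_i(\theta_i',\theta_{-i})-p_i(\theta_i',\theta_{-i})$$

for every profile $\theta$, bidder $i$ and permitted report $\theta_i'$. It is *universally truthful* if this inequality and (1) hold for each realization of the seed. Universal truthfulness implies truthfulness in expectation.

## 4. Truthful Allocation Without a Prior

### 4.1. Offline Benchmark

Let $\mathrm{ALG}(\theta)$ be the total value of the bidders served. Let $\mathrm{OPT}(\theta)$ be the largest total value that can be served offline with $h\ge1$ units per period, and write $\sigma=k/h$. The standard problem has $h=k$. Allowing $h\ne k$ also measures the benefit of extra supply. The competitive ratio of a mechanism is

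$$\mathrm{CR}=\inf_\theta\frac{\mathbb E[\mathrm{ALG}(\theta)]}{\mathrm{OPT}(\theta)},$$

where the infimum is over nonempty instances and the expectation is over the seed.

The usual hard instances for online matching have equal values. The next example shows that such instances cannot suffice here.

**Example 1 (Equal values).** In each period, serve the $k$ waiting bidders of highest value, and break ties in favor of earlier departure. With critical-value payments this rule is truthful, because a bidder whose outcome depends on a tie has zero utility either way. If all values are equal, the rule is earliest-deadline-first, which is offline optimal for $h=k$.

### 4.2. Worst-Case Bidder Batches

Set $\gamma=1-e^{-1/\sigma}$. Fix an integer $K>1/\gamma$ and let $L=\lceil\gamma K\rceil-1\ge1$. Bidders belong to classes $\ell=0,\dots,L$, where a higher class is more urgent. For $v\in(0,K]$ and $1\le \ell\le L$, define

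$$f_0(v)=\frac1{\max\{v,1\}},\qquad f_\ell(v)=\frac1{z(z+1)}\quad\text{with } z=\max\{v-\ell,1\}.$$

Each $f_\ell$ is bounded and nonincreasing. Write $S_\ell=f_0+\dots+f_\ell$. The sum telescopes to

$$S_\ell(v)=\frac1{v-\ell}\qquad\text{for } v\ge\ell+1. \tag{2}$$

Integrals without limits are over $(0,K]$. Define

$$m_\ell=\int f_\ell(v)\mathbf 1\{\ell\le\gamma v\}\,dv,\qquad \tau_\ell=\sum_{j=\ell}^L m_j,$$

$$G=\sum_{\ell=0}^L\int v f_\ell(v)\mathbf 1\{\ell\le\gamma v\}\,dv,\qquad Z=\sum_{\ell=0}^L\int f_\ell(v)\,dv.$$

Every $m_\ell$ is positive, because $L<\gamma K$.

**Definition 1 (Batch).** Fix an integer $N\ge1$, and put $\lambda=N/Z$ and $D_\ell=\lceil\lambda\tau_\ell/h\rceil$. A *batch with offset $T$ and scale $M$* consists of $N$ bidders. Each independently draws a pair $(\ell,v)$ with density $f_\ell(v)/Z$ and has type $(T+1,\ T+D_\ell,\ Mv)$.

The deadlines satisfy $D_L\le\dots\le D_0$. They leave the benchmark just enough room, up to sampling error, to serve the bidders with $\ell\le\gamma v$.

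### 4.3. Random-Score Auctions

**Definition 2 (Random-score auction).** Let $g(y)=1-e^{(y-1)/\sigma}$. Each bidder $i$ receives an independent uniform draw $Y_i\in[0,1)$, and her score is her reported value times $g(Y_i)$. In each period the auction serves the $k$ waiting bidders of highest score, or all of them if fewer are waiting. Ties follow a fixed order of identities.

Let $P_t^{-i}$ be the $k$th highest waiting score in period $t$ when the auction is run without $i$, or zero if fewer than $k$ bidders are waiting. A winner $i$ pays the minimum of $P_t^{-i}/g(Y_i)$ over her reported window. Losers pay nothing.

A winner's payment is known by her reported departure time.

### 4.4. Competitive Ratio

Define $\rho(\sigma)=\sigma(1-e^{-1/\sigma})$.

**Theorem 1 (Optimal competitive ratio).** *For all $k,h\ge1$, the optimal competitive ratio of truthful-in-expectation online mechanisms is $\rho(\sigma)$. It is attained by a universally truthful mechanism. In particular, for $h=k$ the optimal ratio is $1-1/e$ under either notion of truthfulness.*

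The impossibility half rests on three lemmas. The first converts an incentive constraint into a capacity requirement.

**Lemma 1 (Patience requires capacity).** *Fix a truthful-in-expectation mechanism, a bidder, her arrival time $a$ and all other reports. Let $x_d(v)$ be her service probability when she reports $(a,d,v)$. If $a\le d\le d'$, $\bar v>0$, and $f:(0,\bar v]\to[0,\infty)$ is bounded and nonincreasing, then*

$$\int_0^{\bar v} f(v)\,x_{d'}(v)\,dv\ \ge\ \int_0^{\bar v} f(v)\,x_d(v)\,dv.$$

The pointwise inequality $x_{d'}\ge x_d$ can fail under truthfulness in expectation. This is why the densities $f_\ell$ must be nonincreasing.

**Lemma 2 (Offline value of a batch).** *A batch with scale $M$ satisfies*

$$\mathbb E[\mathrm{OPT}]\ \ge\ M\big(\lambda G-K(L+1)(\sqrt N+1)\big).$$

A *service profile* is a family $q=(q_0,\dots,q_L)$ of measurable functions from $(0,K]$ to $[0,1]$. Its normalized welfare and its *commitment* at class $\ell$ are

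$$W(q)=\sum_{j=0}^L\int v f_jq_j\,dv,\qquad C_\ell(q)=\sum_{j>\ell}\int f_jq_j\,dv+\int S_\ell\, q_\ell\,dv.$$

The first term of $C_\ell$ counts service to classes more urgent than $\ell$. The second counts the service that bidders in the remaining classes would receive if each, on her own, claimed to be in class $\ell$. The normalized supply up to the deadline of class $\ell$ is approximately $\sigma\tau_\ell$.

**Lemma 3 (High welfare forces excess commitment).** *For every $r>\rho(\sigma)$ there are $K$ and $\varepsilon>0$ with the following property. Every service profile with $W(q)\ge rG-\varepsilon$ has a class $\ell\in\{1,\dots,L\}$ with*

$$C_\ell(q)\ \ge\ \sigma\tau_\ell+\varepsilon.$$

One excess commitment is harmless, since the mechanism can honor it with later capacity. By Lemma 1, however, the commitment survives whatever arrives next. A sequence of increasingly valuable batches therefore produces a contradiction.

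**Proposition 1 (Impossibility).** *Every truthful-in-expectation online mechanism has $\mathrm{CR}\le\rho(\sigma)$. This holds even if bidders cannot misreport arrival times.*

**Proposition 2 (Matching mechanism).** *The random-score auction is universally truthful and has $\mathrm{CR}\ge\rho(\sigma)$.*

Theorem 1 follows from these two propositions. All proofs are in the Appendix.

On our instances, the loss is caused by incentives. For $h=k$, an online algorithm that follows an optimal schedule for the most recent batch earns a $1-o(1)$ fraction of the expected optimum as $N\to\infty$. Extra supply reduces the loss only slowly: $\rho(2)\approx0.787$, and $1-\rho(\sigma)\sim1/(2\sigma)$ as $\sigma\to\infty$.

### 4.5. Extension: Advance Notice

Suppose that the seller sees each report $\Delta$ periods early. Allocations through period $t$ may then depend on all reports with arrival time at most $t+\Delta$.

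**Proposition 3 (Advance notice).** *For every fixed integer $\Delta\ge0$, the optimal competitive ratio remains $\rho(\sigma)$ under either notion of truthfulness.*

The adversary can delay each new batch by $\Delta$ periods. This gives the seller $k\Delta$ additional units per batch, whereas the excess commitment grows in proportion to the batch size.

## 5. Conclusion

Randomization raises the optimal truthful guarantee for one expiring item per period from $1/2$ to exactly $1-1/e$. Weakening universal truthfulness to truthfulness in expectation gives nothing further. Neither do larger markets, delayed payments or bounded advance notice. An optimal mechanism uses a departure time in its allocation rule only to decide whether the bidder is still present.

The impossibility proof uses long windows and a wide range of values, and it uses the no-subsidy condition in (1). We have not determined the optimal ratio when windows or value ratios are bounded by a fixed constant, or when the seller may subsidize some bidders out of others' payments.

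## References

Aggarwal G, Goel G, Karande C, Mehta A (2011) Online vertex-weighted bipartite matching and single-bid budgeted allocations. *Proc. SODA*.

Bergemann D, Schlag KH (2008) Pricing without priors. *Journal of the European Economic Association* 6.

Chin FYL, Chrobak M, Fung SPY, Jawor W, Sgall J, Tichý T (2006) Online competitive algorithms for maximizing weighted throughput of unit jobs. *Journal of Discrete Algorithms* 4.

Chin FYL, Fung SPY (2003) Online scheduling with partial job values: Does timesharing or randomization help? *Algorithmica* 37.

Cole R, Dobzinski S, Fleischer L (2008) Prompt mechanisms for online auctions. *Proc. SAGT*.

Devanur NR, Jain K, Kleinberg RD (2013) Randomized primal-dual analysis of RANKING for online bipartite matching. *Proc. SODA*.

Eden A, Feldman M, Fiat A, Segal K (2021) An economics-based analysis of RANKING for online bipartite matching. *Proc. SOSA*.

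El-Yaniv R, Fiat A, Karp RM, Turpin G (2001) Optimal search and one-way trading online algorithms. *Algorithmica* 30.

Feldman M, Fusco F, Leonardi S, Mauras S, Reiffenhäuser R (2024) Truthful matching with online items and offline agents. *Algorithmica* 86.

Fu M, Hu M (2026) Strategic buying agents. arXiv preprint.

Hajiaghayi MT, Kleinberg RD, Mahdian M, Parkes DC (2005) Online auctions with re-usable goods. *Proc. ACM EC*.

Karp RM, Vazirani UV, Vazirani VV (1990) An optimal algorithm for on-line bipartite matching. *Proc. STOC*.

Lavi R, Nisan N (2005) Online ascending auctions for gradually expiring items. *Proc. SODA*.

Myerson RB (1981) Optimal auction design. *Mathematics of Operations Research* 6.

Parkes DC (2007) Online mechanisms. *Algorithmic Game Theory*, Chapter 16 (Cambridge University Press).

Veselý P, Chrobak M, Jeż Ł, Sgall J (2022) A $\phi$-competitive algorithm for scheduling packets with deadlines. *SIAM Journal on Computing* 51.

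## Appendix. Proofs

### A.1. Proof of Lemma 1

Let $u_d(v)$ be the bidder's expected utility when her type is $(a,d,v)$ and she reports it. A bidder of value $w$ may report $v$, so

$$u_d(w)\ge u_d(v)+(w-v)\,x_d(v).$$

Thus $u_d$ is convex, with subgradient $x_d(v)\in[0,1]$ at $v$. By (1), $0\le u_d(v)\le v$, so $u_d(0^+)=0$ and $u_d(v)=\int_0^v x_d$. The same holds for $d'$.

Type $(a,d',v)$ may report $(a,d,v)$, which gives her utility $u_d(v)$. Hence $u_{d'}\ge u_d$, that is,

$$\int_0^v\big(x_{d'}(w)-x_d(w)\big)\,dw\ge0\qquad\text{for all }v>0.$$

Write $f(w)=\int_0^\infty\mathbf 1\{f(w)>y\}\,dy$. Each set $\{f>y\}$ is empty or an interval with left endpoint zero. Apply the last display to each such interval and integrate over $y$. ∎

### A.2. Proof of Lemma 2

Call a bidder *selected* if her draw satisfies $\ell\le\gamma v$. The expected total value of the selected bidders is $M\lambda G$.

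The number $N_\ell$ of selected bidders in class $\ell$ is binomial, with mean $\lambda m_\ell$ and variance at most $N$. Discard at most $(N_\ell-\lambda m_\ell)^++1$ of them, so that at most $\lambda m_\ell$ remain. In expectation this discards at most $\sqrt N+1$ bidders per class, each of value at most $MK$.

For every $\ell$, at most $\lambda\tau_\ell\le hD_\ell$ selected bidders remain in classes $\ell,\dots,L$. All bidders arrive together. Serving the classes in the order $L,L-1,\dots,0$ therefore meets every remaining deadline. ∎

### A.3. Proof of Lemma 3

*Step 1: A bound on welfare.* We claim that, for $1\le j\le L$ and $v\in(0,K]$,

$$(v-j)f_j(v)\le S_{j-1}(v). \tag{3}$$

If $v\le j$, the left side is nonpositive. If $v>j$, put $z=\max\{v-j,1\}$. Then

$$(v-j)f_j(v)\le\frac1{z+1}\le\frac1{v-j+1}=S_{j-1}(v),$$

where the equality is (2). This proves (3).

In $\sum_{\ell=1}^LC_\ell(q)$, the function $q_0$ does not appear. For $j\ge1$, the coefficient of $q_j$ is $(j-1)f_j+S_j=jf_j+S_{j-1}$. Therefore

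$$W(q)-\sum_{\ell=1}^LC_\ell(q)=\int vf_0q_0\,dv+\sum_{j=1}^L\int\big[(v-j)f_j-S_{j-1}\big]q_j\,dv\ \le\ K, \tag{4}$$

by (3) and $vf_0(v)\le1$.

*Step 2: The limit as $K\to\infty$.* Let $H=\sum_{\ell=1}^L\tau_\ell=\sum_{\ell=1}^L\ell m_\ell$, and write $n=n(v)=\lfloor\gamma v\rfloor$. For $v<K$ we have $n\le L$, so

$$G=\int vS_n(v)\,dv,\qquad H=\int\sum_{\ell=1}^{n}\ell f_\ell(v)\,dv.$$

Both integrands are independent of $K$ and bounded on bounded intervals. Once $(1-\gamma)v\ge1$, equation (2) applies to all $\ell\le n$. Hence, as $v\to\infty$,

$$vS_n(v)=\frac v{v-n}\ \longrightarrow\ \frac1{1-\gamma}=e^{1/\sigma}.$$

Summation by parts gives

$$\sum_{\ell=1}^n\ell f_\ell(v)=\frac n{v-n}-\sum_{\ell=0}^{n-1}\frac1{v-\ell}\ \longrightarrow\ \frac\gamma{1-\gamma}+\ln(1-\gamma)=e^{1/\sigma}-1-\frac1\sigma.$$

The averages $G/K$ and $H/K$ have the same respective limits, so

$$\frac{K+\sigma H}{G}\ \longrightarrow\ \frac{\sigma(e^{1/\sigma}-1)}{e^{1/\sigma}}=\rho(\sigma).$$

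*Step 3: Choice of constants.* Since $r>\rho(\sigma)$, we can fix $K$ so that

$$\varepsilon:=\frac{rG-K-\sigma H}{L+1}>0.$$

Suppose that $C_\ell(q)<\sigma\tau_\ell+\varepsilon$ for all $\ell\in\{1,\dots,L\}$. Then (4) gives $W(q)<K+\sigma H+L\varepsilon=rG-\varepsilon$. This proves the lemma by contraposition. ∎

### A.4. Proof of Proposition 1

We allow advance notice $\Delta\ge0$; Proposition 1 is the case $\Delta=0$. Suppose that a truthful-in-expectation mechanism has competitive ratio $r>\rho(\sigma)$. An instance with one bidder shows that $r\le1$.

Take $K$ and $\varepsilon$ from Lemma 3. Since $\lambda=N/Z$, we can fix $N$ so large that

$$\lambda\varepsilon\ge K(L+1)(\sqrt N+1)+K\qquad\text{and}\qquad\lambda\varepsilon\ge k(1+\Delta)+1. \tag{5}$$

Let $B=kD_0+1$. We construct independent batches $b=1,\dots,B$, with scales $M_b=(N+1)^b$ and deterministic offsets $T_b$, starting from $T_1=0$. Let $I_c$ be the random instance formed by batches $1,\dots,c$.

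For $b\le c$, define a service profile $q^{b,c}$ as follows. Choose a bidder of batch $b$ uniformly at random and set her draw to $(\ell,v)$. Then $q^{b,c}_\ell(v)$ is her probability of being served in $I_c$, averaged over this choice, the other bidders' draws and the seed. Because the draws are independent, in $I_c$:

- the expected number of winners from batch $b$ is $\lambda\sum_j\int f_jq_j^{b,c}\,dv$;
- their expected total value is $M_b\lambda W(q^{b,c})$.

*Step 1: Choosing the offsets.* Suppose that $T_1,\dots,T_b$ have been fixed. The total value of all batches before $b$ is at most $NK\sum_{c<b}M_c\le KM_b$. Average the competitive guarantee over $I_b$ and apply Lemma 2 to batch $b$. This gives

$$M_b\lambda W(q^{b,b})+KM_b\ \ge\ rM_b\big(\lambda G-K(L+1)(\sqrt N+1)\big).$$

By (5) and $r\le1$, we obtain $W(q^{b,b})\ge rG-\varepsilon$. Lemma 3 provides a class $\ell_b$ with

$$C_{\ell_b}(q^{b,b})\ge\sigma\tau_{\ell_b}+\varepsilon. \tag{6}$$

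Set $T_{b+1}=T_b+D_{\ell_b}+\Delta$. This choice depends on the mechanism, but not on any realized draw or seed.

*Step 2: Commitments survive later arrivals.* Fix $b\le B$ and write $\ell=\ell_b$.

A bidder of batch $b$ in a class $j\ge\ell$ departs by period $T_b+D_\ell$. Later batches arrive no earlier than period $T_b+D_\ell+\Delta+1$, so they cannot affect whether she is served. Thus

$$q_j^{b,B}=q_j^{b,b}\qquad\text{for }j\ge\ell. \tag{7}$$

Now let $j<\ell$, so that $D_j\ge D_\ell$. Fix a bidder of batch $b$ and all other draws in $I_B$. Apply Lemma 1 to the departures $T_b+D_\ell\le T_b+D_j$, with the nonincreasing weight $w\mapsto f_j(w/M_b)$ on $(0,M_bK]$. Averaging over the bidder and the other draws, and then using (7), gives

$$\int f_jq_j^{b,B}\,dv\ \ge\ \int f_jq_\ell^{b,B}\,dv=\int f_jq_\ell^{b,b}\,dv\qquad\text{for }j<\ell. \tag{8}$$

By (7) and (8), the expected number of winners from batch $b$ in $I_B$ is at least $\lambda C_\ell(q^{b,b})$. The definition of $D_\ell$ gives $kD_\ell\le\sigma\lambda\tau_\ell+k$. Combining this with (6) and (5),

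$$\lambda C_\ell(q^{b,b})\ \ge\ kD_\ell-k+\lambda\varepsilon\ \ge\ k(D_\ell+\Delta)+1=k(T_{b+1}-T_b)+1.$$

*Step 3: Counting units.* Summing over $b$, the expected number of winners in $I_B$ is at least $kT_{B+1}+B$. Every bidder departs by period $T_B+D_0$, so the number of winners is always at most

$$k(T_B+D_0)\ \le\ kT_{B+1}+B-1.$$

This is a contradiction. The argument used only misreports of values and departure times. ∎

### A.5. Proof of Proposition 2

*Truthfulness.* Fix all draws and the reports of bidders other than $i$. Until $i$ is served, the auction serves the same bidders as it does without her. Consequently, $i$ wins if her reported value exceeds

$$\pi_i=\min_t P_t^{-i}/g(Y_i),$$

where $t$ ranges over her reported window, and she loses if it is below $\pi_i$. She pays $\pi_i$ when she wins.

The price $\pi_i$ is nonnegative, does not depend on her reported value, and can only rise when she narrows her window. Truthful reporting gives her $(v_i-\pi_i)^+$ at the lowest price available to her, so no permitted report does better. Condition (1) also holds.

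*Prices.* Let $P_t$ be the $k$th highest waiting score in period $t$ in the full auction, or zero if fewer than $k$ bidders are waiting.

If one set of bidders contains another, the inclusion persists after the top $k$ bidders are deleted from each. It also persists under arrivals and departures. By induction on $t$, the waiting set with $i$ contains the waiting set without $i$. Hence $P_t\ge P_t^{-i}$.

*Welfare.* Let $U_i=v_i(1-g(Y_i))$ if $i$ wins, and $U_i=0$ otherwise. The winners' scores in period $t$ sum to at least $kP_t$, so

$$\mathrm{ALG}\ \ge\ \sum_iU_i+k\sum_tP_t. \tag{9}$$

Fix an offline optimal schedule, and suppose that it serves $i$ in period $t$. Condition on all draws except $Y_i$, which fixes $P_t^{-i}$. The function $g$ is continuous and strictly decreasing, with $g(1)=0$. So there is $y\in[0,1]$ with

$$v_ig(y)=\min\{P_t^{-i},\,v_ig(0)\}.$$

Bidder $i$ wins whenever $Y_i<y$, and $P_t\ge v_ig(y)$ for every $Y_i$. Therefore

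$$\mathbb E[U_i+\sigma P_t\mid Y_{-i}]\ \ge\ v_i\int_0^ye^{(z-1)/\sigma}\,dz+\sigma v_i\big(1-e^{(y-1)/\sigma}\big)=\rho(\sigma)\,v_i.$$

Take expectations and sum over the bidders in the optimal schedule. Each period occurs at most $h$ times, and $\sigma h=k$. Since all $U_i$ and $P_t$ are nonnegative, (9) yields $\mathbb E[\mathrm{ALG}]\ge\rho(\sigma)\,\mathrm{OPT}$. ∎

### A.6. Proof of Proposition 3

Section A.4 proves the impossibility bound for every $\Delta\ge0$. The random-score auction attains it without using the advance notice. ∎
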